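\documentclass[11pt,a4paper]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[matrix,arrow]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\p}{\partial}
\newcommand{\wh}{\widehat}
\newcommand{\VSH}{\check{SH}}

\begin{document}

\title{Rabinowitz Floer homology and the Legendre transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cieliebak, Frauenfelder and Oancea proved that the Rabinowitz Floer
homology of a Liouville domain is isomorphic to the symplectic homology
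defined by $\bigvee$-shaped Hamiltonians. We give a short proof. The
Legendre transform of a $\bigvee$-shaped profile is a small function of
the Lagrange multiplier. Once it is added to the Rabinowitz action
functional, the latter dominates the Hamiltonian action, with equality
at the critical points. The resulting continuation map is triangular and
hence an isomorphism. The only a priori estimates involved are the two
which are already needed to define the groups.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $(V,\lambda)$ be a compact exact symplectic manifold with convex
boundary $M$, for instance the domain bounded by an exact contact
embedding of $M$ into a complete convex exact symplectic manifold $W$.
The closed Reeb orbits on $M$, traversed in either direction, together
with the constant loops in $M$, generate two Floer homologies. In the
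{\it Rabinowitz Floer homology} $RFH_*(V)$ of Cieliebak and
Frauenfelder~\cite{CF}, the period of an orbit appears as a Lagrange
multiplier $\eta$. In the {\it symplectic homology} $\VSH_*(V)$ of
Cieliebak, Frauenfelder and Oancea~\cite{CFO}, it appears as the slope
of a $\bigvee$-shaped Hamiltonian.

\begin{remark}\label{rem:conventions}
We keep the conventions of~\cite{CFO}. Coefficients lie in an arbitrary
field. Degrees lie in $\Z_2$ in general, in $\Z$ when $c_1(V)=0$, and in
$\Z$ for contractible loops when $c_1(V)|_{\pi_2(V)}=0$. Closed Reeb
orbits are assumed to be transversally nondegenerate, as they are in the
definition of $\VSH_*(V)$ in~\cite[\S2.7]{CFO}. For general $V$ both
groups are defined after a small perturbation of $M$.
\end{remark}

We give a new proof of the main theorem of~\cite{CFO}.

\begin{theorem}[{\cite[Theorem~1.5]{CFO}}]\label{thm:main}
For every action window $(a,b)$ there is an isomorphism
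$RFH_*^{(a,b)}(V)\simeq\VSH_*^{(a,b)}(V)$, and these isomorphisms commute
with the truncation maps. Consequently
$$
   RFH_*(V)\simeq\VSH_*(V).
$$
\end{theorem}

It is through this theorem that $RFH_*(V)$ enters the long exact
sequence relating symplectic homology and
cohomology~\cite[Theorem~1.2]{CFO}.

The original proof occupies Sections~4--6 of~\cite{CFO}. It makes the
Hamiltonian in the Rabinowitz functional linear at infinity, cuts off
the Lagrange multiplier, and then deforms the functional in five steps
while keeping the critical values away from $a$ and $b$. The slope at
infinity then depends on $\eta$, so the usual maximum principle fails.
It is replaced by several new estimates, among them a bound for a
Kazdan--Warner type inequality and a dichotomy for gradient flow lines.

Our proof needs none of these. Let $H$ be a defining Hamiltonian for
$M$, constant at infinity. Let $k(u)$ be a convex smoothing of $\mu|u|$,
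with $\mu$ large, and let $c$ be its Legendre transform. Young's
inequality $\eta u\le k(u)+c(\eta)$ gives, for every loop $x$ and every
$|\eta|<\mu$,
\begin{equation}\label{eq:idea}
   \int x^*\lambda-\int_0^1k\bigl(H(x)\bigr)\,dt
   \ \le\
   \int x^*\lambda-\eta\int_0^1H(x)\,dt+c(\eta).
\end{equation}
On the left stands the action of a Hamiltonian which is $\bigvee$-shaped
near $M$. Making it linear at infinity only improves the inequality. On
the right stands a small perturbation of the Rabinowitz functional,
because the Legendre transform of $\mu|u|$ vanishes on $(-\mu,\mu)$. In a
given window the two functionals have the same critical loops and the
same critical values. So the continuation map defined by the inequality
is a triangular matrix with diagonal entries $\pm1$.

Several ingredients come from earlier work. The method of deriving a
triangular chain isomorphism from a sharp action inequality, with
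automatic transversality at stationary solutions, is due to Abbondandolo
and Schwarz~\cite{AS1,AS2}. They applied it on cotangent bundles, using
the fibrewise Legendre transform. Abbondandolo and Merry~\cite{AM} used
the method to identify $RFH_*$ with a Floer homology on an extended phase
space. Perturbations of the Rabinowitz functional by a term $c(\eta)$
were introduced in~\cite{CFO}, with a different $c$. Closest to our
deformation is a note of Frauenfelder~\cite{F2}, set in a
symplectization. It joins the $\bigvee$-shaped action to a functional
with delay through functionals with fixed critical points and values,
and it matches the flow lines of the delayed functional with Rabinowitz
flow lines. It does not deduce an isomorphism of Floer homologies.
Minimizing the right hand side of~\eqref{eq:idea} over $\eta$ produces a
delayed functional of that kind. Our contribution is to use the Legendre
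transform in the variable $\eta$, which reduces
Theorem~\ref{thm:main} to monotone continuation.

Sections~\ref{sec:SH} and~\ref{sec:RFH} recall the two homologies and fix
the Hamiltonians. Section~\ref{sec:monotone} proves the two a priori
bounds and sets up continuation maps. Section~\ref{sec:prep} studies the
homotopy given by~\eqref{eq:idea}, and Section~\ref{sec:proof} proves the
theorem. From~\cite{CFO} we take only definitions. The general facts of
Floer theory on which we rely are listed in Section~\ref{ss:cont}.

\section{Symplectic homology}\label{sec:SH}

\subsection{Notation and grading}
Write $\om=d\lambda$ and $\alpha=\lambda|_M$, and let $R$ be the Reeb
vector field of $\alpha$. The completion $\wh V$ contains
$(0,\infty)\times M$, on which $\lambda=r\alpha$. We extend $r$ by zero
to $\wh V$, and we set $V_\rho:=\{r\le\rho\}$ and
$\LL:=C^\infty(S^1,\wh V)$, where $S^1=\R/\Z$. The vector field and the
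action of a Hamiltonian $K$ are given by
$$
   dK=-i_{X_K}\om,\qquad A_K(x):=\int x^*\lambda-\int_0^1K(x)\,dt.
$$
If $K=g(r)$, then $X_K=g'(r)R$, and a $1$-periodic orbit on the level
$r$ has action $rg'(r)-g(r)$.

For $T\in\R$ put
$$
   \Sigma_T:=\{y:S^1\to M\mid\dot y=TR(y)\},\qquad
   \cS:=\{T\mid\Sigma_T\ne\emptyset\}.
$$
The set $\cS=-\cS$ is closed and discrete. We have $\Sigma_0=M$, and the
other $\Sigma_T$ are finite unions of circles. If $(\hat y,\hat T)$
solves the linearization of $\dot y=TR(y)$, then
$\frac d{dt}\alpha(\hat y)=\hat T$. Periodicity and nondegeneracy
therefore give
\begin{equation}\label{eq:nondeg}
   \hat T=0,\qquad \hat y\ \text{is tangent to}\ \Sigma_T.
\end{equation}

A {\bf window} is a bounded interval $(a,b)$ with $a,b\notin\cS$. The
Floer complex and the Floer homology in this action interval are denoted
by $CF^{(a,b)}_*$ and $FH^{(a,b)}_*$. We use the Morse--Bott
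model~\cite{F1,BO1}. All our critical manifolds will be copies of the
$\Sigma_T$, on which we fix a Morse function $f$ and a Morse--Smale
metric. The generators are the critical points of $f$. The differential
counts rigid {\bf cascades}, that is, chains of positive gradient flow
lines of the action joined by positive gradient flow lines of $f$. The
input is at $s=+\infty$.

A generator $p\in\Sigma_T$ has degree
\begin{equation}\label{eq:degree}
   |p|=\mathrm{CZ}^\xi(p)+\tfrac12+\mathrm{ind}_f(p)
   -\tfrac12\dim\Sigma_T,
\end{equation}
where $\mathrm{CZ}^\xi$ is the Conley--Zehnder index of the linearized
Reeb flow on $\xi=\ker\alpha$, equal to zero for $T=0$. For a Hamiltonian
$g(r)$ with $g''>0$ at the orbit this is the usual grading, since the
Robbin--Salamon index of the orbit is $\mathrm{CZ}^\xi+\frac12$
(see~\cite[Lemma~3.4]{BO1}). For the Rabinowitz functional it is the
grading of~\cite{CF} raised by $\frac12$, as in~\cite[Remark~1.1]{CFO}.

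\subsection{$\bigvee$-shaped Hamiltonians}
Following~\cite[\S2.7]{CFO}, we call $K:\wh V\to\R$ {\bf
$\bigvee$-shaped} if
\begin{itemize}
\item $K\le0$ on a tubular neighbourhood of $M$, and $K>0$ outside it;
\item on $\{r\ge1\}$ it is a function of $r$ which is linear at infinity,
with positive slope not in $\cS$, and strictly convex where it is not
linear;
\item its nonconstant $1$-periodic orbits are transversally nondegenerate.
\end{itemize}
Using the continuation maps for $K\le K'$, and the truncation maps from
$(a,b)$ to $(a',b')$ for $a\le a'$ and $b\le b'$, one defines
$$
   \VSH^{(a,b)}_*(V):=\varinjlim_KFH_*^{(a,b)}(K),\qquad
   \VSH_*(V):=\varinjlim_{b\to\infty}\ \varprojlim_{a\to-\infty}
   \VSH_*^{(a,b)}(V).
$$
We also require $K|_M<0$. This does not affect the limit, since
subtracting a small constant from $K$ leaves $FH_*^{(a,b)}(K)$ unchanged.

\subsection{A cofinal family and its Legendre transform}
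Fix a smooth function $L=\ell(r)$ on $\wh V$ such that $\ell$ is constant
on $[0,\frac14]$, $\ell''>0$ on $(\frac14,\frac12)$, and $\ell(r)=r-1$
for $r\ge\frac12$. Fix a smooth even function $\kappa$ with
$\kappa(u)=|u|-1$ for $|u|\ge1$ and $\kappa''>0$ on $(-1,1)$. For
$\mu\ge2$ with $\mu\notin\cS$ set
$$
   k_\mu(u):=\mu^{-1}\kappa(\mu^2u),\qquad K_\mu:=k_\mu(L).
$$
Then $k_\mu(0)<0$, and $k_\mu(u)\ge\mu|u|-1/\mu$ with equality for
$|u|\ge\mu^{-2}$. Moreover $k_\mu$ increases with $\mu$, because for
$v=\mu^2u$ convexity gives
$$
   \mu^2\,\p_\mu k_\mu(u)=2v\kappa'(v)-\kappa(v)
   \ge v\kappa'(v)-\kappa(v)\ge-\kappa(0)>0.
$$

The derivative $k_\mu'$ maps $(-\mu^{-2},\mu^{-2})$ diffeomorphically
onto $(-\mu,\mu)$. Hence the {\bf Legendre transform}
\begin{equation}\label{eq:Legendre}
   c_\mu(\eta):=\max_{u\in\R}\bigl(\eta u-k_\mu(u)\bigr),\qquad
   |\eta|<\mu,
\end{equation}
is smooth, $c_\mu'$ is the inverse of that diffeomorphism, and the
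maximum is attained at $u=c_\mu'(\eta)$. The properties of $k_\mu$ give
\begin{equation}\label{eq:csmall}
   0<c_\mu\le1/\mu,\qquad |c_\mu'|<\mu^{-2}\le\tfrac14,\qquad
   c_{\mu'}\le c_\mu\ \text{ for }\mu\le\mu'.
\end{equation}

\begin{lemma}\label{lem:K}
The $K_\mu$ form an increasing cofinal family of $\bigvee$-shaped
Hamiltonians. Apart from orbits of action at most $1-\mu/2$, the
$1$-periodic orbits of $K_\mu$ are the loops
$$
   x=\bigl(1+c_\mu'(T),y\bigr),\qquad y\in\Sigma_T,\quad|T|<\mu.
$$
These form Morse--Bott critical manifolds of action $T+c_\mu(T)$.
\end{lemma}

\begin{proof}
On $V_{1/2}$ the function $K_\mu=-\mu L-1/\mu$ is nonincreasing in $r$,
so orbits there have action at most $-K_\mu\le1-\mu/2$. The nonconstant
ones lie where $\ell''>0$ and are thus transversally nondegenerate.

Since $\pm\mu\notin\cS$, every other orbit lies on a level with
$|r-1|<\mu^{-2}$. It is of the form $(r,y)$ with $y\in\Sigma_T$ and
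$T=k_\mu'(r-1)$, that is, $r=1+c_\mu'(T)$. Its action is
$rT-k_\mu(r-1)=T+c_\mu(T)$. The Morse--Bott property follows from
$k_\mu''(r-1)>0$ and~\eqref{eq:nondeg}.

Finally, a $\bigvee$-shaped $K$ is negative near $M$ and grows linearly,
so $K\le\mu|L|-1/\mu\le K_\mu$ for large $\mu$.
\end{proof}

\section{Rabinowitz Floer homology}\label{sec:RFH}

Let $(W,\lambda)$ be a complete convex exact symplectic manifold which
contains $(V,\lambda)$ as a domain. The Liouville flow embeds $\wh V$
into $W$. A {\bf defining Hamiltonian} is a function $H:W\to\R$, constant
at infinity, with $H^{-1}(0)=M$ and $X_H=R$ along $M$. The group
$RFH_*^{(a,b)}(M,W)$ is the Floer homology in the window $(a,b)$ of the
{\bf Rabinowitz action functional}
$$
   A_0(x,\eta):=\int x^*\lambda-\eta\int_0^1H(x)\,dt,\qquad
   (x,\eta)\in C^\infty(S^1,W)\times\R.
$$
By~\cite{CF} it is well defined and independent of $H$ and of the almost
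complex structure, which is taken cylindrical at infinity.
Lemma~\ref{lem:x} below shows that one may replace $W$ by $\wh V$, so we
denote the group by $RFH_*^{(a,b)}(V)$. As in~\cite[\S3]{CFO},
$$
   RFH_*(V):=\varinjlim_{b\to\infty}\ \varprojlim_{a\to-\infty}
   RFH_*^{(a,b)}(V).
$$

We use a single defining Hamiltonian $H=h(r)$, where $h\le\ell$ is
nondecreasing, equal to $\ell$ on $[0,\frac32]$, and constant on
$[2,\infty)$. It is extended to $W$ by this constant. Thus $|H|\le1$ and
$|H|\le|L|$. On $U:=\{|H|<\frac12\}=\{\frac12<r<\frac32\}$ we have
\begin{equation}\label{eq:U}
   H=r-1,\qquad X_H=R,\qquad \lambda(X_H)-H=1.
\end{equation}

Fix an $\om$-compatible almost complex structure $J_0$ on $\wh V$ which
is cylindrical on $\{r\ge2\}$, so that $dr\circ J_0=-\lambda$ there. All
almost complex structures $J$ below are compatible, agree with $J_0$
outside $V_2$, and lie in a fixed small contractible
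$C^0$-neighbourhood of $J_0$. They may depend on $t$ and $\eta$, and also
on $s$ in continuation equations. When working in $W$, we extend them
from $V_3$ so as to be cylindrical at infinity. Let $C\ge1$ be a bound
for $|dH|$ and $|\lambda|$ on $V_2$ with respect to all the metrics
$\om(\cdot,J\cdot)$.

\section{Monotone deformations of the action functional}
\label{sec:monotone}

Fix a window $(a,b)$ and put
\begin{equation}\label{eq:D}
   \eps:=\frac1{10C},\qquad
   D:=\max(|a|,|b|)+4+\frac{2(b-a)}{\eps^2}.
\end{equation}
Choose a bounded interval $I=(-\nu,\nu)$ with $\nu>D$. Choose
$0<\delta\le\frac12$ such that $a$ and $b$ have distance more than
$2\delta$ from $\cS$. We call a smooth function $c:I\to\R$ {\bf small} if
$0\le c\le2\delta$ and $|c'|\le\frac14$. We call $\mu\notin\cS$ {\bf
large} if $\mu\ge\max(2\nu,1/\delta)$. For large $\mu$ we have
$1-\mu/2<a$, and by~\eqref{eq:csmall} the function $c_\mu$ is small, with
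$c_\mu\le\delta$.

\subsection{Admissible functionals}
For $G:\wh V\times I\to\R$ consider the functional
$$
   A_G(x,\eta):=\int x^*\lambda-\int_0^1G(x(t),\eta)\,dt
$$
on $\LL\times I$. We call $G$ {\bf admissible} if it is one of the
functions
$$
   G_c:=\eta H-c(\eta)\quad(c\text{ small}),\qquad\qquad
   K_\mu\quad(\mu\text{ large}).
$$
We abbreviate $A_c:=A_{G_c}=A_0+c(\eta)$.

\begin{lemma}\label{lem:crit}
For small $c$, the critical points of $A_c$ with action in $(a,b)$ are
$$
   x=\bigl(1+c'(T),y\bigr),\quad\eta=T,\qquad
   y\in\Sigma_T,\quad a<T<b.
$$
They form Morse--Bott critical manifolds of action $T+c(T)$.
\end{lemma}

\begin{proof}
The critical point equations are $\dot x=\eta X_H(x)$ and
$\int_0^1H(x)\,dt=c'(\eta)$. The first makes $H(x)$ constant, so the
second puts $x$ in $U$. By~\eqref{eq:U} they become $r=1+c'(\eta)$ and
$\dot y=\eta R(y)$, and the action is $\eta+c(\eta)$. By the choice of
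$\delta$, the action lies in $(a,b)$ exactly when $\eta$ does. The
Morse--Bott property follows from~\eqref{eq:nondeg}.
\end{proof}

These critical manifolds stay Morse--Bott as $c$ is scaled to zero, so
they are graded by~\eqref{eq:degree} for every small $c$.

For $G=K_\mu$ the variable $\eta$ is a dummy. The critical manifolds
acquire a factor $I$. We use on them the Morse function $f+\eta^2$ and
the product metric, and we take $J$ independent of $\eta$. Then
$\eta\equiv0$ along every cascade between generators, so the complex is
the usual $CF_*^{(a,b)}(K_\mu)$. All of $I$ flows to $0$ in backward
time. Hence a continuation cascade with output in this complex is subject
to no condition on $\eta$ at its negative end.

\subsection{Monotone homotopies}
Fix a smooth nondecreasing function $\beta$ with $\beta(s)=0$ for
$s\le0$, $\beta(s)>0$ for $s>0$, and $\beta(s)=1$ for $s\ge1$.

\begin{definition}\label{def:monotone}
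Let $G_+$ and $G_-$ be admissible. A {\bf monotone homotopy} from $G_+$
to $G_-$ is a smooth family
$$
   G_s=\theta(s)\,G_{c_s}+\bigl(1-\theta(s)\bigr)K_s,\qquad s\in\R,
$$
equal to $G_\pm$ near $s=\pm\infty$, such that
\begin{itemize}
\item the $c_s$ are small and nondecreasing in $s$;
\item the $K_s$ are convex combinations of Hamiltonians $K_\mu$ and are
nonincreasing in $s$;
\item either $\theta\equiv0$, or $\theta\equiv1$, or else $\theta=\beta$
and $G_{c_s}\le K_s$ for all $s$.
\end{itemize}
\end{definition}

These conditions imply $\p_sG_s\le0$. Constant homotopies are included. A
{\bf trajectory} is a solution $w=(x,\eta):\R\to\LL\times I$ of
$\p_sw=\nabla A_{G_s}(w)$ which converges at both ends to critical points
with action in $(a,b)$. Explicitly, the equation reads
\begin{equation}\label{eq:flow}
\left.\begin{array}{l}
   \p_sx+J\bigl(\p_tx-X_{G_s(\cdot,\eta)}(x)\bigr)=0,\\[3pt]
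   \p_s\eta=\theta(s)\bigl(c_s'(\eta)-\int_0^1H(x)\,dt\bigr).
\end{array}\right\}
\end{equation}
Along a trajectory we have
\begin{equation}\label{eq:action}
   \frac d{ds}A_{G_s}(w(s))\ge\|\p_sw(s)\|^2,
\end{equation}
and therefore
\begin{equation}\label{eq:energy}
   a<A_{G_s}(w(s))<b,\qquad\int_\R\|\p_sw\|^2\,ds<b-a.
\end{equation}

\subsection{The $L^\infty$-bound on the loop}
The slope of $G_s$ at infinity does not depend on $\eta$, so the ordinary
maximum principle applies. We give it in the integrated form
of~\cite[Lemma~7.2]{AbS}.

\begin{lemma}\label{lem:x}
The component $x$ of every trajectory stays in $V_2$. The same holds for
gradient flow lines of $A_0$ in $W$ which connect critical points.
\end{lemma}

\begin{proof}
On $\{r\ge2\}$ the Hamiltonian vector field in~\eqref{eq:flow} is
$m(s)R$, and $\p_sG_s\le0$ forces $m'\le0$. Write $r$ for $r\circ x$, and
put $\sigma:=x^*\lambda-mr\,dt$ where $r\ge2$. From
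$\p_tx=J\p_sx+mR$ and $dr\circ J=-\lambda$ we get
$$
   \sigma=\p_sr\,dt-\p_tr\,ds,\qquad
   d\sigma=\bigl(|\p_sx|^2-m'r\bigr)\,ds\wedge dt.
$$
The asymptotic loops lie in $U$. If $x$ leaves $V_2$, there is thus a
regular value $\rho\in(2,3)$ of $r$ for which
$Z:=\{x\notin\mathrm{int}\,V_\rho\}$ is a compact surface with nonempty
boundary. With $\mathbf n$ its outer normal, we reach the contradiction
$$
   0\le\int_Zd\sigma=\int_{\p Z}\p_{\mathbf n}r<0.
$$
For $A_0$ in $W$ we have $m=0$ and $\sigma=x^*\lambda$. The formula for
$d\sigma$ then holds on all of $Z$, and the formula for $\sigma$ is needed
only along $\p Z$.
\end{proof}

In particular the complexes of $A_0$ in $W$ and in $\wh V$ coincide.

\subsection{The $L^\infty$-bound on the Lagrange multiplier}
The next proof is the argument of~\cite[\S3]{CF}. It applies to monotone
homotopies because $\eta$ does not move where $\theta=0$.

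\begin{lemma}\label{lem:eta}
If $\theta\not\equiv0$, then every trajectory satisfies $|\eta|\le D$.
For $G_s\equiv G_0$ this holds also with $\R$ in place of $I$.
\end{lemma}

\begin{proof}
Consider a time $s$ with $\theta(s)=1$ and $\|\p_sw(s)\|<\eps$, and put
$e:=\p_tx-\eta X_H(x)$. By~\eqref{eq:flow},
$$
   \int_0^1|e|\,dt<\eps,\qquad
   \Bigl|\int_0^1H(x)\,dt\Bigr|<\tfrac14+\eps.
$$
Since $\p_tH(x)=dH(e)$, it follows that
$|H(x)|<\frac14+\eps+C\eps<\frac12$ for all $t$. So the loop $x(s,\cdot)$
lies in $U$, and~\eqref{eq:U} gives
$$
   A_{G_s}(w(s))=\int_0^1\lambda(e)\,dt+\eta+c_s(\eta).
$$
By~\eqref{eq:energy} we conclude that $|\eta(s)|<\max(|a|,|b|)+2$.

Now let $s_0\in\R$. If $\theta=\beta$, then $\eta$ is constant on
$(-\infty,0]$, so we may assume $s_0\ge0$. By the energy bound
in~\eqref{eq:energy}, the interval $[s_0+1,\,s_0+1+(b-a)/\eps^2]$ contains
a time $s$ as above. Since $|\p_s\eta|\le\frac14+\max|H|<2$, we obtain
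$$
   |\eta(s_0)|<|\eta(s)|+2+2(b-a)/\eps^2<D.
$$
The size of $I$ was not used, which proves the last assertion.
\end{proof}

\subsection{Continuation maps}\label{ss:cont}
By Lemmas~\ref{lem:x} and~\ref{lem:eta}, all cascades between generators
stay in the compact subset $V_2\times[-D,D]$ of $\wh V\times I$. Their
energy is bounded and $\om$ is exact, so they are compact up to breaking.
This holds uniformly in compact families of monotone homotopies and under
concatenation. We can therefore use the following standard facts. See
\cite{Sa} for Hamiltonian Floer theory, \cite[Appendix~A]{F1}
and~\cite{BO1} for cascades, and \cite{BO2} and~\cite[\S4.3]{AM} for the
equation with the parameter~$\eta$.

\begin{itemize}
\item For regular data, the signed count of rigid cascades defines the
complexes $CF_*^{(a,b)}(G)$ and, for each homotopy, a chain map from the
complex of $G_+$ to that of $G_-$.
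\item The induced map in homology is unchanged by deformations of the
homotopy with fixed ends. Concatenation induces composition. If
equation~\eqref{eq:flow} does not depend on $s$, the map is the identity.
\item Call a trajectory {\bf stationary} if it does not depend on $s$. If
the linearization of~\eqref{eq:flow} is onto at all stationary
trajectories, then a generic $J$ is regular.
\end{itemize}

If the last condition fails, one first adds to $G_s$ an arbitrarily small
perturbation which is supported in $V_2$ and in a bounded range of $s$,
and is independent of $\eta$ where $\theta=0$. This does not disturb the
two bounds, since~\eqref{eq:energy} and the estimates in the proof of
Lemma~\ref{lem:eta} are strict. No such perturbation will be made for the
homotopy of Section~\ref{sec:prep}.

\begin{proposition}\label{prop:cont}
For admissible $G\le G'$ there are canonical maps
$$
   FH_*^{(a,b)}(G)\to FH_*^{(a,b)}(G'),
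$$
compatible with composition. Between the $K_\mu$ they are the usual
continuation maps, and $FH_*^{(a,b)}(G_0)=RFH_*^{(a,b)}(V)$. Neither the
groups nor the maps change if $I$ is shrunk, as long as $\nu>D$.
\end{proposition}

\begin{proof}
The case $K_\mu\le G_c$ does not occur, since $G_c$ is bounded. In the
other three cases, $\beta G+(1-\beta)G'$ is a monotone homotopy from $G$
to $G'$. The ends determine $\theta$, and the data $(c_s,K_s)$ allowed by
Definition~\ref{def:monotone} form a convex set. So the map does not
depend on the homotopy. A concatenation of monotone homotopies is again
monotone, after a translation in $s$, which gives compatibility with
composition. The assertions on $G_0$ and on $I$ follow from
Lemma~\ref{lem:eta}.
\end{proof}

\section{Preparation for the proof: the Legendre homotopy}
\label{sec:prep}

Let $\mu$ be large, and write $K=K_\mu$, $k=k_\mu$ and $c=c_\mu$. The
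function $k$ is even and convex, and $|H|\le|L|$. So~\eqref{eq:Legendre}
yields
\begin{equation}\label{eq:Young}
   G_c=\eta H-c(\eta)\ \le\ k(H)\ \le\ k(L)=K
   \qquad\text{on }\wh V\times I.
\end{equation}
Hence
\begin{equation}\label{eq:homotopy}
   G_s:=\beta(s)\,G_c+\bigl(1-\beta(s)\bigr)K
\end{equation}
is a monotone homotopy from $G_c$ to $K$.

By Lemmas~\ref{lem:K} and~\ref{lem:crit}, the projection
$(x,\eta)\mapsto x$ identifies the critical points of $A_c$ in the window
with the $1$-periodic orbits of $K$ in the window, and it preserves the
action. In particular, the stationary trajectories
of~\eqref{eq:homotopy} are exactly the critical points of $A_c$ in the
window.

\begin{proposition}\label{prop:regular}
For the homotopy~\eqref{eq:homotopy} and any $J$, the linearization
of~\eqref{eq:flow} is onto at every stationary trajectory.
\end{proposition}

\begin{proof}
Let $w$ be a point of a critical manifold $\Sigma$ of $A_c$ in the
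window. For $\tau\in[0,1]$ let $Q_\tau$ be the Hessian of
$(1-\tau)A_K+\tau A_c$ at $w$. It has two properties.

\smallskip\noindent
(a) {\it $Q_\tau=Q_0+\tau P$, where $P$ is $L^2$-bounded and $P\ge0$.}
Indeed, $A_c-A_K$ contains no derivatives of $x$, is nonnegative
by~\eqref{eq:Young}, and vanishes at $w$.

\smallskip\noindent
(b) {\it $\ker Q_\tau=T_w\Sigma$ for $0<\tau\le1$.} Indeed, for $x=(r,y)$
the critical point equations near $w$ are
$$
   \dot r=0,\qquad\int_0^1(r-1)\,dt=c'(\eta),\qquad
   \dot y=\bigl(\tau\eta+(1-\tau)k'(r-1)\bigr)R(y).
$$
The linearizations of the first two say that $\hat r$ is the constant
$c''\hat\eta$. Since $k''c''=1$ at $w$, the coefficient of $R$ in the
third has linearization $\hat\eta$. So the linearized system does not
depend on $\tau$, and for $\tau=1$ Lemma~\ref{lem:crit} applies.

\smallskip
The linearization of~\eqref{eq:flow} is $\cD=\p_s-B(s)$, where $B(s)$
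represents $Q_{\beta(s)}$ in the $L^2$-metric at time $s$. It acts on
sections which converge exponentially to an element of $\ker Q_0$ at
$-\infty$ and to an element of $\ker Q_1$ at $+\infty$. We show that the
dimension of its kernel and its index both equal $\dim\Sigma$.

\smallskip\noindent
{\it The kernel.} If $\cD v=0$, then $E(s):=Q_{\beta(s)}(v(s),v(s))$
tends to zero at both ends. By~(a),
$$
   E'=2\|\p_sv\|^2+\beta'P(v,v)\ge2\|\p_sv\|^2.
$$
So $v$ is constant, equal to its limit in $\ker Q_1=T_w\Sigma$.
Conversely, constants in $T_w\Sigma$ lie in $\ker\cD$ by~(b).

\smallskip\noindent
{\it The index.} It does not depend on $J$, so take $J$ independent of
$s$ and let $B_\tau$ represent $Q_\tau$. These operators are self-adjoint
with compact resolvent. By~(a), their eigenvalues are continuous
nondecreasing functions of $\tau$. By~(b), no negative eigenvalue of
$B_0$ reaches zero, since the dimension of the kernel would jump at that
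moment. Hence, for small $\gamma>0$, all the operators $B_\tau+\gamma$
are invertible.

With our asymptotic conditions, $\cD$ has the same index as an operator
$\p_s-\widetilde B(s)$ with the invertible limits $B_0+\gamma$ at
$-\infty$ and $B_1-\gamma$ at $+\infty$. By the spectral flow
theorem~\cite{RS}, this index is the net number of eigenvalues of
$\widetilde B(s)$ which cross zero downwards. Take for $\widetilde B$ the
path $B_\tau+\gamma$, followed by the segment from $B_1+\gamma$ to
$B_1-\gamma$. The first part has no crossings, and the second contributes
$\dim\ker B_1=\dim\Sigma$.
\end{proof}

\section{Proof of the main result}\label{sec:proof}

Fix a window $(a,b)$ and abbreviate $FH:=FH_*^{(a,b)}$. For large $\mu$
we have $G_{c_\mu}\le G_0$ and $G_{c_\mu}\le K_\mu$, so
Proposition~\ref{prop:cont} provides maps
$$
   RFH_*^{(a,b)}(V)=FH(G_0)\xleftarrow{\ \phi_\mu\ }FH(G_{c_\mu})
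   \xrightarrow{\ \Phi_\mu\ }FH(K_\mu).
$$
We show that both are isomorphisms and then pass to the limit.

\begin{proof}[Proof of Theorem~\ref{thm:main}]\mbox{}

\medskip\noindent{\bf Step~1.} {\it The map $\phi_\mu$ is an
isomorphism.}

\smallskip
Put $c=c_\mu$. Since $0\le c\le\delta$, there are continuation maps
$$
   FH(G_{c+\delta})\to FH(G_\delta)\to FH(G_c)
   \xrightarrow{\ \phi_\mu\ }FH(G_0).
$$
The composition of two consecutive arrows is induced by a homotopy which
only adds constants to the functional. This does not change
equation~\eqref{eq:flow}, and by Lemma~\ref{lem:crit} it does not change
the generators. So both compositions are isomorphisms. Hence the middle
arrow is bijective, and so is $\phi_\mu$.

\medskip\noindent{\bf Step~2.} {\it The map $\Phi_\mu$ is induced by an
isomorphism of chain complexes.}

\smallskip
By Proposition~\ref{prop:regular} we can define the chain map by the
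homotopy~\eqref{eq:homotopy} itself, with a generic $J$. Both complexes
have the same finite basis, namely the critical points of $f$ on the
$\Sigma_T$ with $a<T<b$. Each generator has the same action
$T+c_\mu(T)$ and the same degree~\eqref{eq:degree} in both.

Consider a continuation cascade with input $p$ and output $q$.
By~\eqref{eq:action}, the action of $q$ is at most that of $p$. If the
actions are equal, the cascade has zero energy. It then consists of a
stationary trajectory and two half flow lines of $f$, so it is a point of
the transverse intersection $W^u(q)\cap W^s(p)\subset\Sigma_T$. The flow
of $f$ acts freely on this intersection unless $q=p$, in which case the
intersection is the single point $p$. Only this last cascade is rigid,
and therefore
$$
   \Phi_\mu(p)=\pm p+\text{terms of strictly lower action}.
$$
A matrix of this form is invertible. The stationary cascade at $p$ has
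index zero, so by additivity the cascades from $p$ to $q$ have index
$|p|-|q|$. Thus $\Phi_\mu$ preserves the degree.

\medskip\noindent{\bf Step~3.} {\it The isomorphisms
$\Phi_\mu\phi_\mu^{-1}$ pass to the limits.}

\smallskip
For large $\mu\le\mu'$ we have $G_{c_\mu}\le G_{c_{\mu'}}$
by~\eqref{eq:csmall}, and $K_\mu\le K_{\mu'}$. By
Proposition~\ref{prop:cont} the diagram
$$
\xymatrix@C=40pt@R=18pt{
   FH(G_0)\ar@{=}[d] &
   FH(G_{c_\mu})\ar[l]_{\phi_\mu}\ar[r]^{\Phi_\mu}\ar[d] &
   FH(K_\mu)\ar[d]\\
   FH(G_0) &
   FH(G_{c_{\mu'}})\ar[l]_{\phi_{\mu'}}\ar[r]^{\Phi_{\mu'}} &
   FH(K_{\mu'})
}
$$
commutes. Since the $K_\mu$ are cofinal, we obtain an isomorphism
$$
   \Psi^{(a,b)}:=\varinjlim_\mu\Phi_\mu\phi_\mu^{-1}:
   RFH_*^{(a,b)}(V)\longrightarrow\VSH_*^{(a,b)}(V).
$$
It does not depend on $I$, by Proposition~\ref{prop:cont}, nor on
$\delta$, which only affects how large $\mu$ has to be.

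Let $(a',b')$ be another window with $a\le a'$ and $b\le b'$. Choose $I$,
$\delta$ and $\mu$ which serve for $(a,b)$, $(a',b')$ and $(a,b')$ at
once. The chain maps inducing $\phi_\mu$ and $\Phi_\mu$ in the window
$(a,b')$ preserve the subcomplexes of action less than $b$ and less than
$a'$. So $\Psi^{(a,b)}$ and $\Psi^{(a',b')}$ commute with the truncation
maps. Taking the inverse limit as $a\to-\infty$, and then the direct
limit as $b\to\infty$, gives $RFH_*(V)\simeq\VSH_*(V)$.
\end{proof}

\noindent{\bf Remarks on the proof.}

1. The constants are chosen in the following order: the window, then
$D$, then $I$, and last $\mu$. Inequality~\eqref{eq:Young} is available
only for $|\eta|<\mu$, which is why we count only trajectories with
$\eta$ in $I$. Lemma~\ref{lem:eta} keeps these away from $\p I$, with a
bound that depends neither on $I$ nor on $\mu$.

2. We never construct a continuation map from $K_\mu$ back to the
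Rabinowitz functional. Such a map would lower the slope at infinity, so
Lemma~\ref{lem:x} would not apply to it. The triangular form in Step~2
makes it unnecessary.

\end{document}
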